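# Vector bundles on multiple schemes: fine moduli, splitting, and a Torelli theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Drézet showed, under several hypotheses, that fine moduli spaces of vector bundles on primitive multiple schemes form a tower of affine bundles. He also showed that the first of these is sometimes not a vector bundle. We replace most of his hypotheses by one necessary and sufficient condition. For multiple curves with negative conormal bundle, we determine exactly which affine bundles in the tower are vector bundles. We also prove that, in rank at least two and genus at least three, the moduli space determines the non-reduced curve.

## 1. Introduction

Schemes are locally of finite type over $\mathbb C$. A *thickening* of a reduced scheme $X$ is a scheme $Y$ with $Y_{\rm red}=X$. A *primitive multiple scheme* $X_n$ is a thickening of a smooth connected variety $X$ that is locally isomorphic to $X\times\operatorname{Spec}\mathbb C[t]/(t^n)$. We write $L$ for the conormal line bundle of $X$.

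A set $\chi$ of isomorphism classes of vector bundles on $Y$ is *open* if membership is an open condition in families. A *fine moduli space* for $\chi$ is a scheme representing the Zariski sheafification of the functor of isomorphism classes of families in $\chi$. This is the notion of [D1], with uniqueness of classifying maps understood. A bundle $E$ is *simple* if $\operatorname{End}E=H^0(\mathcal O_Y)$. Equivalently, $H^0(\operatorname{ad}E)=0$, where $\operatorname{ad}$ denotes traceless endomorphisms. An affine bundle *is a vector bundle* if it has a section.

### Previous results

Let $X_n\subset X_{n+1}$ be primitive, with $X$ projective, and let $\chi$ be an open set on $X_n$ with fine moduli space $M_n$. Drézet's main theorem [D1, Thm. 1.1.3] states that the extensions to $X_{n+1}$ have a fine moduli space, which is an affine bundle over the locus $N_n\subset M_n$ of extendable bundles. He assumes:

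* $M_n$ is smooth and irreducible, and $N_n$ is smooth;
* for $E\in\chi$, the bundles $E$, $E|_X$ and all extensions of $E$ are simple;
* $h^1(\mathcal End\,E\otimes L^n)$, $h^2(\mathcal End\,E\otimes L^n)$ and $h^1(\mathcal End\,E\otimes\Omega_{X_n})$ are constant.

For a curve $C$ of genus $g\ge2$, with $\deg L<0$ and $\gcd(r,d)=1$, this gives moduli spaces $M_{C_n}(r,d)$ of bundles whose restriction to $C$ is stable of rank $r$ and degree $d$. Drézet proves that $M_{C_2}(r,-1)\to M_C(r,-1)$ is not a vector bundle if $C$ is not hyperelliptic, $C_2$ is non-trivial and $\deg L\le2-2g$ [D1, Thm. 1.3.5]. He gives similar sufficient conditions for Picard groups of double curves and of double structures on products of curves.

To my knowledge these are the best results available. The later papers [D2, D3, SV] treat more general sheaves. Existence of moduli of simple sheaves as algebraic spaces goes back to [AK]. The non-abelian Torelli theorems that I know, from [NR1, KP] to [GGL], concern reduced curves or smooth stacky curves.

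### New results

Consider the following condition on an open set of bundles.

**(L)** For every family in the set over an Artin local $\mathbb C$-algebra, every endomorphism of the closed fibre lifts to the family.

Sets of simple bundles clearly satisfy (L).

**Theorem A.** *Let $X$ be connected, reduced and proper. Let $Y\subset Y'$ be thickenings of $X$ such that the ideal $I$ of $Y$ is killed by the nilradical of $Y'$. Let $\chi$ be an open set on $Y$ with a fine moduli space $M$. Assume that for each $E\in\chi$ at least one of $E$, $E|_X$ is simple. Let $\chi'$ be the open set of bundles on $Y'$ whose restriction lies in $\chi$.*

1. *$\chi'$ has a fine moduli space $M'$ if and only if $\chi'$ satisfies* (L).
2. *In that case $M'\to M$ is separated and of finite type. Its fibre over $E$ is either empty or an affine space under the cokernel of the connecting map $\delta_E:\operatorname{End}E\to H^1(\mathcal End\,E\otimes I)$.*
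3. *If moreover $M$ is reduced and $h^1(\mathcal End\,E\otimes I)$ is locally constant, then $M'$ is an affine bundle over a closed subscheme $N\subset M$.*

This contains Drézet's theorem. It requires no smoothness of $X$, $M$ or $N$, and existence requires no separate constancy hypothesis.

In Theorems B–D, curves are smooth, projective and connected of genus $g\ge2$, and we fix coprime integers $r\ge2$ and $d$.

**Theorem B.** *Let $C_{n+1}$ be a primitive multiple curve with $\deg L<0$. The affine bundle $M_{C_{n+1}}(r,d)\to M_{C_n}(r,d)$ is a vector bundle if and only if $n=1$ and $C_2$ is trivial.*

Call a thickening $Y$ of $C$ *negative* if it has a filtration $C=Y_1\subset\dots\subset Y_m=Y$ in which the ideal $I_i$ of $Y_i$ in $Y_{i+1}$ is a vector bundle on $C$ whose non-zero subsheaves all have negative degree. Examples are primitive multiple curves with $\deg L<0$, and all infinitesimal neighbourhoods of a curve with ample normal bundle in a smooth variety. Theorem A gives a fine moduli space $M_Y=M_Y(r,d)$. A morphism of thickenings is *under $C$* if it is the identity on $C$.

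**Theorem C.** *Let $Y,Y'$ be negative thickenings of $C$, with $(g,r)\ne(2,2)$.*

1. *There is a morphism (resp. an isomorphism) $M_Y\to M_{Y'}$ over $M_C$ if and only if there is a morphism (resp. an isomorphism) $Y'\to Y$ under $C$.*
2. *If $Y\subset Y'$, the restriction $M_{Y'}\to M_Y$ has a section if and only if $Y'$ retracts onto $Y$.*

**Theorem D (Torelli).** *Let $Y,Y'$ be negative thickenings of curves of genus at least $3$. If $M_Y(r,d)\cong M_{Y'}(r,d)$ as abstract varieties, then $Y\cong Y'$. The same holds for the moduli spaces with fixed determinant.*

In rank one there is an answer in every dimension.

**Theorem E.** *Let $Y\subset Y'$ be thickenings of a smooth connected projective variety $X$. Put $V(Y)=\ker(H^1(X,\mathbb C)\to H^1(\mathcal O_Y))$. The map from $\operatorname{Pic}^0Y'$ onto its image in $\operatorname{Pic}^0Y$ has a section if and only if $V(Y')=V(Y)$.*

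The main idea is to read off Cartier divisors of $Y$ as jumping divisors of Hecke curves in $M_Y$, and then to recover $\mathcal O_Y$ from its divisors. Hecke curves are due to Narasimhan and Ramanan [NR2], and were used for Torelli theorems on smooth curves in [HR]. Recovering a ring from divisors is in the spirit of [KLOS].

## 2. Proof of Theorem A

**Lemma 2.1.** *A map $u$ of vector bundles on $T$ has locally free cokernel if and only if $\ker u_A\to\ker u_{\mathbb C}$ is onto for every $\operatorname{Spec}A\to T$ with $A$ Artin local. In that case $\ker u$ is a vector bundle and commutes with base change.*

*Proof.* Near a closed point $t$, split off an isomorphism so that $u(t)=0$. Surjectivity and Nakayama's lemma give $u\equiv0$ modulo every power of $\mathfrak m_t$, so $u=0$ near $t$. The rest is clear. ∎

**Lemma 2.2** (Schlessinger's argument [Sc]). *An open set with a fine moduli space satisfies* (L).

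*Proof.* Let $\mathcal F$ be a family over $A$ and $a$ an automorphism of its closed fibre. Glue two copies of $\mathcal F$ over $A\times_{\mathbb C}A$, once by $a$ and once by the identity. The two families have the same classifying map, so they are isomorphic. An isomorphism is a pair of automorphisms of $\mathcal F$ whose quotient lifts $a$. Finally, every endomorphism of the closed fibre is an automorphism plus a constant. ∎

This proves necessity in (1). The rest is local on $M$. So let $M$ be affine, with a universal bundle $\mathcal E$, and let $T$ range over affine $M$-schemes.

Let $\mathfrak n,\mathfrak n'$ be the nilradicals of $Y,Y'$. Since $I\mathfrak n'=0$, the sequence $0\to I\to\mathfrak n'\to\mathfrak n\to0$ consists of $\mathcal O_Y$-modules. Put $\mathcal G=\mathcal End\,\mathcal E\otimes I$.

**Endomorphisms.** Near each point of $T$, either $\operatorname{ad}\mathcal E_T$ or its restriction to $X\times T$ has zero direct image, by simplicity and base change. Hence every endomorphism of $\mathcal E_T$ is scalar on $X\times T$. Therefore, for any extension $\mathcal F$ of $\mathcal E_T$ to $Y'\times T$,
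$$
\begin{aligned}
\operatorname{End}\mathcal E_T&=\mathcal O(T)\oplus H^0(\mathcal End\,\mathcal E_T\otimes\mathfrak n),\\
\operatorname{End}\mathcal F&=\mathcal O(T)\oplus H^0(\mathcal End\,\mathcal E_T\otimes\mathfrak n').
\end{aligned}\tag{1}
$$
Apply Lemma 2.2 to $\chi$, and Lemma 2.1 to a complex computing the cohomology of $\mathcal End\,\mathcal E$. It follows that $P=H^0(\mathcal End\,\mathcal E\otimes\mathfrak n)$ is projective and commutes with base change. Let $\delta:P\to H^1(\mathcal G)$ be the connecting map.

**Lifts.** A *lift* of $\mathcal E_T$ is a bundle on $Y'\times T$ with an identification of its restriction with $\mathcal E_T$. Lift transition matrices of $\mathcal E$ on a finite affine cover. Their failure to form a cocycle gives a Čech 2-cocycle $\check o$ of $\mathcal G$. Lifts of $\mathcal E_T$ are classified by the solutions of $\partial x=\check o_T$ modulo coboundaries.

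By [Mu, §5] there is a finite complex $K^0\to K^1\to\cdots$ of finite projective modules, with a map $\iota:K^\bullet\to\check C^\bullet(\mathcal G)$ that is a quasi-isomorphism after every base change. Write $\check o=\iota(o)+\partial b$ with $o\in K^2$ a cocycle. Via $x\mapsto\iota(x)+b$, lifts are classified by
$$\{x\in K^1_T:\partial x=o_T\}/\partial K^0_T.$$
Indeed, both sets are non-empty exactly when the class of $o_T$ vanishes, and both are then torsors under $H^1(\mathcal G_T)$.

**Forgetting the identification.** Scalar automorphisms of $\mathcal E_T$ act trivially on lifts. If $a\in P_T$ has local lifts $a_i$, then $(1+a_i)(1+a_j)^{-1}=1+a_i-a_j$. So $1+a$ acts as translation by $\pm\delta(a)$.

By projectivity, choose linear maps $s:P\to\check C^0(\mathcal End\,\mathcal E\otimes\mathfrak n')$ and $\tilde\delta:P\to\ker\partial^1$ such that $s(a)$ lifts $a$ and $\partial s=\iota\tilde\delta$. Set
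$$u=(\partial^0,\tilde\delta):K^0\oplus P\to K^1,\qquad Q=\operatorname{coker}u.$$
The isomorphism classes of extensions of $\mathcal E_T$ are then, functorially,
$$\{x\in Q_T:\partial x=o_T\}.\tag{2}$$
This is already a Zariski sheaf, so it is the moduli sheaf of $\chi'$ over $M$.

Moreover, $(k,a)\mapsto\iota(k)+s(a)$ is an isomorphism
$$\ker u_T\cong H^0(\mathcal End\,\mathcal E_T\otimes\mathfrak n'),\tag{3}$$
because it is a map between two extensions of $\ker\delta_T$ by $H^0(\mathcal G_T)$.

**Representability.** Assume (L). Let $Z$ be the subscheme $\partial x=o$ of the total space of $K^1$. The bundle $\mathcal E_Z$ has a lift, so (1), (3) and Lemma 2.1 show that $Q_Z$ is locally free. If (2) is non-empty, then $T\to M$ factors through $Z$. Hence $Q_T$ is locally free, and $T\to M$ factors uniquely through the flattening stratification $\widetilde M\to M$ of $Q$.

Thus (2) is represented by the closed subscheme $\partial x=o$ of the total space of the vector bundle $Q_{\widetilde M}$. This proves parts 1 and 2.

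In part 3, the sum of the ranks of $\partial^0$ and $\partial^1$ is locally constant. By semicontinuity each rank is locally constant, so $\operatorname{coker}\partial^1$ is locally free on the reduced scheme $M$. Let $N$ be the zero scheme of $o$ in this bundle. It represents the condition that $\mathcal E_T$ extends locally on $T$, so it is independent of choices.

The map $Z\to M$ factors through $N$, and $Z\to N$ has a section. Hence $Q_N$ is locally free, and $\ker(Q_N\to K^2_N)=\operatorname{coker}\delta_N$ is a vector bundle. By (2), $M'$ is a torsor under it. These torsor structures glue, since automorphisms of $\mathcal E$ act trivially on $\mathcal G$. ∎

*Remarks.* By (3), condition (L) holds if $M$ is reduced and $h^0(\mathcal End\,E\otimes\mathfrak n')$ is constant. This covers stable bundles of rank $r\ge2$ and double curves with $L=\omega_C$, where no extension is simple. The constancy in part 3 cannot be dropped: for $Y=X$ and $Y'=X\times\operatorname{Spec}\mathbb C[\varepsilon]$, the space $M'$ is the tangent scheme of $M$.

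## 3. Hecke families on thickened curves

In §§3–6 all thickenings are negative. A bundle on $Y$ is called *stable* if its restriction to $C$ is stable. Divisors are Cartier divisors.

### 3.1. The moduli spaces

For stable $E$ on $C$, the bundle $\mathcal End\,E$ is semistable of degree $0$, so $H^0(\mathcal End\,E\otimes I_i)=0$. Hence $H^0(\mathcal O_Y)=\mathbb C$, and a stable family on $Y\times T$ has endomorphism ring $\mathcal O(T)$.

Obstructions vanish on a curve. By Theorem A and Riemann–Roch, $M_Y\to M_C$ is a tower of affine bundles. For $\xi\in\operatorname{Pic}^dY$, let $S_{Y,\xi}\subset M_Y$ be the fibre of the determinant. The splitting $\mathcal End=\mathcal O\oplus\operatorname{ad}$ shows that $S_{Y,\xi}$ is a tower of affine bundles over $S_{C,\xi|_C}$. The latter is a smooth Fano variety with Picard group $\mathbb Z$ and index $2$ [Ra].

Let $F:S_{Y,\xi}\to M_{Y'}$ be a morphism over $M_C$, and let $\mathcal E$ be a family classified by $T\to S_{Y,\xi}$. Then there is a family $F(\mathcal E)$ on $Y'\times T$, classified by the composite, with
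$$F(\mathcal E)|_{C\times T}=\mathcal E|_{C\times T}.$$
Such a family exists locally on $T$. Since all automorphisms are scalar, it is unique up to a unique isomorphism respecting this identification. So the local families glue, even when $T$ is an algebraic stack, and the construction commutes with base change.

### 3.2. Divisors

Let $R_Y$ be the local ring of $Y$ at its generic point. The $I_i$ are torsion-free on $C$, so a local function with non-zero restriction to $C$ is a non-zero-divisor. Thus $\mathcal O_{Y,x}\subset R_Y=\mathcal O_{Y,x}[1/z]$, where $z$ lifts a uniformizer at $x$. Every divisor is a difference of effective divisors supported in its support.

**Lemma 3.1.** *Let $T$ be an algebraic stack with $\mathcal O(T)=\mathbb C$. A relative effective divisor on $Y\times T$ whose restriction to $C\times T$ is constant is itself constant.*

*Proof.* Suppose its restriction to $Y_i\times T$ is $D\times T$. Two local lifts $h,h+e$ to $Y_{i+1}\times T$ of an equation of $D$ generate the same ideal exactly when $e\in hI_i$. So the lifts of $D\times T$ form a torsor under $H^0(I_i(D)/I_i)\otimes\mathcal O(T)$. A constant lift exists and $\mathcal O(T)=\mathbb C$, so all lifts are constant. Induct on $i$. ∎

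Let $p:\mathcal Z\to T$ be a flat projective family of curves, and $\mathcal V$ a bundle on $Y\times\mathcal Z$. Suppose that, for every $t$, the bundle $\mathcal V|_{x\times\mathcal Z_t}$ has no cohomology for almost all $x\in C$. Locally on $Y\times T$, the complex $Rp_*\mathcal V$ is given by a square matrix. Its determinant defines a relative effective divisor $\operatorname{Div}\mathcal V$ [KM]. This commutes with base change in $T$ and with restriction to smaller thickenings.

For a bundle $\mathcal E$ on $Y\times T\times\mathbb P^1$ that is trivial on $x\times t\times\mathbb P^1$ for each $t$ and almost all $x$, define the *jumping divisor*
$$J(\mathcal E)=\operatorname{Div}\mathcal E(-1).$$

### 3.3. Hecke families

A *Hecke family* is a bundle $\mathcal E$ on $Y\times\mathbb P^1$ in an exact sequence
$$0\to\mathcal E\to W\boxtimes\mathcal O\xrightarrow{\,s_0q_1+s_1q_2\,}\mathcal O_D\boxtimes\mathcal O(1)\to0.\tag{4}$$
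Here $D$ is an effective divisor, $W$ is a bundle of rank $r$, and $(q_1,q_2):W\to\mathcal O_D^2$ is onto. Its members have determinant $(\det W)(-D)$. We call it *stable* if all its members are. From (4) we get $Rp_*\mathcal E(-1)=\mathcal O_D[-1]$, so $J(\mathcal E)=D$.

**Lemma 3.2.** *A bundle $\mathcal E$ on $Y\times\mathbb P^1$ whose restriction to $C\times\mathbb P^1$ is a Hecke family is a Hecke family.*

*Proof.* Dualize (4) on $C$. There, $Rp_*\mathcal E^\vee$ is a vector bundle and $Rp_*\mathcal E^\vee(-1)$ is the structure sheaf of a divisor, placed in degree $1$. By base change and Nakayama's lemma, on $Y$ the first complex is a vector bundle $V$. The second is locally given by a $1\times1$ matrix, so it is $\mathcal O_D[-1]$ for an effective divisor $D$. The resolution of the diagonal of $\mathbb P^1$ now gives
$$0\to V\boxtimes\mathcal O\to\mathcal E^\vee\to\mathcal O_D\boxtimes\mathcal O(-1)\to0.$$
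Dualizing gives (4). ∎

Fix $\xi\in\operatorname{Pic}^dY$, an effective divisor $D$, and a trivialization $\tau$ of $\xi(D)|_D$. Let $H_D$ be the smooth algebraic stack of triples
$$\big(W,\quad\lambda:\det W\cong\xi(D),\quad q=(q_1,\dots,q_r):W|_D\cong\mathcal O_D^r\big)$$
with $\det q=\tau\lambda$. Every Hecke family with divisor $D$ and determinant $\xi$ comes from a point of $H_D$. To see this, complete $(q_1,q_2)$ to a basis and rescale all the $q_i$ by one unit, using that units of $\mathcal O_D$ have $r$-th roots.

Let $H_D^\circ\subset H_D$ be the open substack where the Hecke family is stable. Put $c=(r-1)(g-1)+1$. Then $c\ge2$, and $c\ge3$ unless $(g,r)=(2,2)$.

**Lemma 3.3.**

(a) *The complement of $H_D^\circ$ has codimension at least $c-1$. The bundles $\ker q_1$ arising from $H_D^\circ$ fill a dense open subset of $S_{Y,\xi}$.*

(b) *Let $c\ge3$ and $D=D_1+D_2$ with disjoint supports. Use independent parameters in (4) along $D_1$ and $D_2$, obtaining a family over $\mathbb P^1\times\mathbb P^1$. For some point of $H_D$, all its members are stable.*

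*Proof.* Let $\mathcal B_Y$ be the stack of rank $r$ bundles $E$ with an isomorphism $\det E\cong\xi$. We claim that $\ker q_1:H_D\to\mathcal B_Y$ is smooth.

Near $D$, let $h$ be an equation of $D$ and $w_1,\dots,w_r$ a basis of $W$ dual to $q$. Then $E=\ker q_1$ has basis
$$e_1=hw_1,\quad e_2=w_2,\quad\dots,\quad e_r=w_r.\tag{5}$$
Given a lift of $E$ along a surjection of Artin rings, lift this basis and define $W$ and $q$ by (5). Then correct $\det q$ by a unit. This verifies the infinitesimal lifting criterion.

The map $\mathcal B_Y\to\mathcal B_C$ is smooth because obstructions vanish. By [AB, §7], the Harder–Narasimhan stratum of $\mathcal B_C$ with ranks $r_i$ and degrees $d_i$, ordered by decreasing slope, has codimension
$$\sum_{i<j}\big(r_ir_j(g-1)+r_jd_i-r_id_j\big).$$
For unstable strata this is at least $c$. By coprimality, semistable bundles are stable.

We may change $(q_1,q_2)$ by an element of $SL_2(\mathbb C)$ at each point of $D$. Hence, for each fixed parameter in $(\mathbb P^1)^k$, $k=1,2$, the corresponding member is unstable only in codimension at least $c$ in $H_D$. The unstable locus in $H_D\times(\mathbb P^1)^k$ therefore projects to a closed subset of codimension at least $c-k$. Both assertions follow. ∎

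**Lemma 3.4.** *If $(g,r)\ne(2,2)$, then $\mathcal O(H_D^\circ)=\mathbb C$ and $\mathcal O(S_{Y,\xi})=\mathbb C$. Every morphism from $S_{Y,\xi}$ to the Picard scheme of a negative thickening $Y'$ of any curve $C'$ is constant.*

*Proof.* By Lemma 3.3(a), functions on $H_D^\circ$ extend to the smooth stack $H_D$. We show that any two points of $H_D$ are joined by a chain of maps from $\mathbb P^1$.

Two points $(W,\lambda,q)$ and $(W',\lambda',q')$ are isomorphic over a non-empty open set containing $D$: match bases dual to $q,q'$ and rescale one vector to match determinants. So $W'$ is obtained from $W$ by changing the lattice $W_x$ at finitely many points $x\notin D$, each time by an element of $SL_r(R_Y)$.

Since $R_Y$ is local, this group is generated by elementary matrices. Every $a\in R_Y$ is a sum $h_1^{-1}+h_2^{-1}$ with $h_1,h_2$ non-zero-divisors in $\mathcal O_{Y,x}$: take $h_1=z^k/(1+z^ka)$ and $h_2=-z^k$ with $k\gg0$. It is therefore enough to join the lattices
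$$\langle w_1,\ w_2+\mu h^{-1}w_1,\ w_3,\dots,w_r\rangle\qquad(\mu\in\mathbb C).$$
These are the kernels of $p_1-\mu p_2$ on $\langle h^{-1}w_1,w_2,\dots,w_r\rangle$, where the $p_i$ are the coordinates modulo $h$. So the family extends over $\mathbb P^1$. It is constant away from $x$ and has constant determinant, so it defines a map $\mathbb P^1\to H_D$.

This proves the first equality, and $D=0$ gives the second. Finally, a morphism $S_{Y,\xi}\to\operatorname{Pic}C'$ is constant, because the source is a tower of affine bundles over a Fano variety. The fibres of $\operatorname{Pic}Y'\to\operatorname{Pic}C'$ are affine, so the last assertion follows. ∎

### 3.4. Hecke families at one point

Suppose $D\cap C$ is a reduced point $x$, and put $A=\mathcal O_D$. Let $\mathbb P^1(A)$ be the variety of $A$-points of $\mathbb P^1$. A stable Hecke family extends to a morphism
$$j:\mathbb P^1(A)\to S_{Y,\xi},\qquad[a_0:a_1]\mapsto\ker(a_0q_1+a_1q_2).$$
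With the basis (5) and $\nu=e_1\otimes e_2^*$, the lattice at $x$ is
$$\ker(q_1+aq_2)_x=(1-ah^{-1}\nu)E_x.\tag{6}$$
So the derivative of $j$ at $[1:0]$ in the direction $a$ is, up to sign, the class in $H^1(\operatorname{ad}E)$ of the principal part $ah^{-1}\nu$.

On $C\times\mathbb P^1$, (4) gives $c_1(\mathcal E)^2=0$ and $\operatorname{ch}_2(\mathcal E)=-1$, so $\operatorname{ch}_2(\mathcal End\,\mathcal E)=-2r$. Let $p'$ be the projection to $\mathbb P^1$. Grothendieck–Riemann–Roch gives
$$\deg R^1p'_*\operatorname{ad}\mathcal E=\deg R^1p'_*(\mathcal End\,\mathcal E\otimes L')=2r\tag{7}$$
for any line bundle $L'$ of negative degree on $C$. In particular the curve has anticanonical degree $2r$ in $S_{C,\xi|_C}$.

## 4. Reconstruction and proof of Theorem C

**Proposition 4.1.** *Let $(g,r)\ne(2,2)$ and let $F:S_{Y,\xi}\to M_{Y'}$ be a morphism over $M_C$. There is a unique morphism $f_F:Y'\to Y$ under $C$ such that*
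$$J(F(\mathcal E))=f_F^*J(\mathcal E)$$
*for every stable Hecke family $\mathcal E$ of determinant $\xi$.*

*Proof.* Every effective divisor occurs as some $J(\mathcal E)$, by Lemma 3.3. Suppose that two morphisms $f_1,f_2$ under $C$ act in the same way on divisors. For $a\in R_Y^*$, the quotient $f_1^*a/f_2^*a$ is then a global unit restricting to $1$ on $C$, hence equals $1$. Units generate the local ring $R_Y$, so $f_1=f_2$. This proves uniqueness.

**Step 1: a map on divisors.** Apply $F$ to the universal Hecke family over $H_D^\circ\times\mathbb P^1$. The jumping divisor of the result restricts on $C\times H_D^\circ$ to the constant divisor $D|_C$. By Lemmas 3.1 and 3.4 it is constant. Call its value $\Phi(D)$. Thus
$$J(F(\mathcal E))=\Phi(J(\mathcal E)),\qquad\Phi(D)|_C=D|_C.$$

**Step 2: $\Phi$ is algebraic in families.** Let $\mathcal D\subset Y\times B$ be a relative effective divisor over a smooth curve $B$. We claim that the $\Phi(\mathcal D_b)$ are the fibres of a relative effective divisor on $Y'\times B$.

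Locally on $B$, trivialize $\xi(\mathcal D)|_{\mathcal D}$. The $H^\circ_{\mathcal D_b}$ are then the fibres of a stack that is smooth and surjective over $B$. It has sections étale-locally, and each section gives a jumping divisor with the required fibres. Relative effective divisors over a reduced base are determined by their closed fibres, since the Hilbert scheme is separated. So these divisors agree on overlaps and descend.

**Step 3: $\Phi$ is additive.** First let $D_1,D_2$ be disjoint. Take the family $\mathcal E$ over $\Sigma=\mathbb P^1\times\mathbb P^1$ given by Lemma 3.3(b). Its restrictions to $\ell_1=\mathbb P^1\times0$, to $\ell_2=0\times\mathbb P^1$ and to the diagonal are Hecke families, with divisors $D_1$, $D_2$ and $D_1+D_2$.

Let $(Z_t)_{t\in\mathbb P^1}$ be the pencil spanned by the diagonal and $\ell_1+\ell_2$. The bundle $\mathcal O(-1,0)$ has no cohomology on any $Z_t$, because $\mathcal O(-1,0)$ and $\mathcal O(-2,-1)$ have none on $\Sigma$. Also $F(\mathcal E)$ is trivial on $x\times\Sigma$ for $x\notin D_1+D_2$.

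Consequently $F(\mathcal E)\otimes\mathcal O(-1,0)$, pulled back to this family of curves, defines a divisor on $Y'\times\mathbb P^1$ supported over the finite set underlying $D_1+D_2$. Its restriction to the smooth surface $C\times\mathbb P^1$ is therefore constant. By Lemma 3.1 the divisor is constant.

At the diagonal its value is $\Phi(D_1+D_2)$. At $\ell_1+\ell_2$ its value is $\Phi(D_1)+\Phi(D_2)$, by multiplicativity of determinants in
$$0\to\mathcal O_{\ell_2}(-1)\to\mathcal O_{\ell_1+\ell_2}(-1,0)\to\mathcal O_{\ell_1}(-1)\to0.$$
This proves additivity for disjoint divisors.

In general, choose $D_3\neq0$ effective and disjoint from $D_1+D_2$, with $\mathcal O(D_2+D_3)$ globally generated. Then $D_2+D_3$ belongs to a base-point-free pencil $(\mathcal D_b)$. For general $b$ we have
$$\Phi(D_1+\mathcal D_b)=\Phi(D_1)+\Phi(\mathcal D_b).$$
By Step 2 this holds for all $b$. Specialize to $D_2+D_3$, use the disjoint case, and cancel $\Phi(D_3)$.

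So $\Phi$ extends to a homomorphism between the groups of all divisors. It commutes with restriction to $C$ and does not enlarge supports.

**Step 4: a multiplicative map on functions.** Call $h\in R_Y^*$ *finite* if it defines a non-constant morphism $Y\to\mathbb P^1$. Apply Step 2 to the graph of such an $h$. We obtain an effective divisor in $Y'\times\mathbb P^1$ that restricts to the graph of $h|_C$. It meets each $x\times\mathbb P^1$ in one reduced point, so it is finite and flat of degree one over $Y'$. It is therefore the graph of a morphism $h'$. We have $h'|_C=h|_C$ and
$$\Phi(\operatorname{div}(h-\mu))=\operatorname{div}(h'-\mu)\qquad(\mu\in\mathbb C).\tag{8}$$

Any finitely many elements of $R_Y^*$ are sections of a single globally generated $\mathcal O_Y(P)$, with $P$ a non-zero effective divisor. A quotient of two sections with no common zero is finite. So for $a\in R_Y^*$ and a general section $b$, the expression $a=(a/b)/(1/b)$ writes $a$ as a quotient of finite functions.

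By (8), $\Phi(\operatorname{div}a)$ is principal. Since $H^0(\mathcal O_{Y'})=\mathbb C$, there is a unique $\varphi(a)\in R_{Y'}^*$ with
$$\operatorname{div}\varphi(a)=\Phi(\operatorname{div}a),\qquad\varphi(a)|_C=a|_C.$$
The map $\varphi$ is multiplicative and fixes $\mathbb C^*$. By (8), $\varphi(1+h)=1+\varphi(h)$ for finite $h$.

**Step 5: $\varphi$ is additive.** Suppose $a_1+\dots+a_k=0$ with $a_i\in R_Y^*$. Regard the $a_i$ as sections of one $\mathcal O_Y(P)$ as above. Take a general section $b$, and put $b_i=b+a_1+\dots+a_i$ for $0\le i\le k$. No $b_i$ vanishes at a zero of any $a_j$. Hence $b_{i-1}/a_i$ is finite, and
$$\varphi(b_i)=\varphi(a_i)\,\varphi(1+b_{i-1}/a_i)=\varphi(a_i)+\varphi(b_{i-1}).$$
Since $b_k=b_0$, summing gives $\sum\varphi(a_i)=0$. Every element of a local ring is a sum of units, so $\varphi$ extends to a $\mathbb C$-algebra homomorphism $R_Y\to R_{Y'}$.

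**Step 6: the morphism.** As $\Phi$ does not enlarge supports, $\varphi(\mathcal O_{Y,x}^*)\subset\mathcal O_{Y',x}^*$. Hence $\varphi(\mathcal O_{Y,x})\subset\mathcal O_{Y',x}$ for every $x$. This defines $f_F:Y'\to Y$ under $C$. Near each point a divisor agrees with a principal divisor, so $f_F^*=\Phi$. ∎

**Corollary 4.2.** *Under the same assumption, if $F:S_{Y,\xi}\to S_{Y',\xi'}$ is an isomorphism over $M_C$, then $f_F$ is an isomorphism.*

*Proof.* Let $G=F^{-1}$. By Lemma 3.2, $F$ and $G$ take stable Hecke families to stable Hecke families. Hence $f_G^*f_F^*$ and $f_F^*f_G^*$ fix all divisors. By uniqueness, $f_F$ and $f_G$ are mutually inverse. ∎

**Proof of Theorem C.** The "if" statements follow by pulling back bundles. Conversely, restrict a morphism $F:M_Y\to M_{Y'}$ over $M_C$ to some $S_{Y,\xi}$ and apply Proposition 4.1.

If $F$ is an isomorphism, then $F$ and $F^{-1}$ map determinant fibres into determinant fibres, by Lemma 3.4. So Corollary 4.2 applies.

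If $F$ is a section of the restriction map, then
$$(f_F^*J(\mathcal E))|_Y=J(F(\mathcal E)|_{Y\times\mathbb P^1})=J(\mathcal E).$$
By uniqueness, $f_F|_Y$ is the identity. ∎

## 5. Proof of Theorem B

A double curve is trivial exactly when it retracts onto $C$ [BE]. For $n\ge2$, the curve $C_{n+1}$ never retracts onto $C_n$. Indeed, locally a retraction would send $t$ to some $t+at^n$, whose $n$-th power is $t^n\ne0$.

So Theorem C proves Theorem B unless $(g,r)=(2,2)$. In that case a trivial $C_2$ still gives a section by pull-back. Suppose conversely that $(g,r)=(2,2)$ and that a section exists.

**The case $n=1$.** Let $\mathcal E$ be a Poincaré bundle on $C\times S$, where $S$ is a determinant fibre in $M_C$, and let $p$ be the projection to $C$. By [NR1, Thm. 2], the Kodaira–Spencer map $T_C\to R^1p_*\mathcal End\,\mathcal E$ is an isomorphism. By §3.1, the section gives a lift $\mathcal E'$ on $C_2\times S$.

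Choose an affine cover $(U_i)$ of $C$, with local retractions $\rho_i$ of $C_2$. The lifts $\rho_i^*\mathcal E$ and $\mathcal E'$ differ by a class
$$\theta_i\in H^1(U_i\times S,\mathcal End\,\mathcal E\otimes L)=H^0(U_i,T_C\otimes L).$$
By definition of the Kodaira–Spencer map, $\theta_i-\theta_j$ is the derivation $\rho_i-\rho_j$. So the retractions $\rho_i-\theta_i$ glue, and $C_2$ is trivial.

**The case $n\ge2$.** By Lemma 3.3(a), there is a stable Hecke family on $C_{n+1}$ as in §3.4. Put $A'=\mathcal O_D\cong\mathbb C[t]/(t^{n+1})$ and $A=A'/(t^n)$. Let $\mathcal E$ and $W$ now denote the restrictions to $C$, and put
$$\mathbf A=R^1p'_*(\mathcal End\,\mathcal E\otimes L^n).$$

The map $\mathbb P^1(A')\to\mathbb P^1(A)$ is a torsor under the pull-back of $T_{\mathbb P^1}=\mathcal O(2)$. By (6), the pull-back of the torsor $M_{C_{n+1}}\to M_{C_n}$ to $\mathbb P^1(A)$ is induced from this torsor by a map $\kappa:\mathcal O(2)\to\mathbf A$. On each fibre, $\kappa$ sends a generator to the class of the principal part $t^nh^{-1}\nu$. This class is non-zero, because $\deg L^n(x)<0$ gives $H^0(\mathcal End\,E\otimes L^n(x))=0$ for stable $E$. So $\kappa$ embeds $\mathcal O(2)$ as a subbundle.

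The inclusion $\mathcal End\,W(-x)\boxtimes\mathcal O\subset\mathcal End\,\mathcal E$ has cokernel finite over $\mathbb P^1$, so $\mathbf A$ is globally generated. It has degree $4$ by (7). Thus $\operatorname{coker}\kappa$ is a sum of line bundles of degrees between $0$ and $2$, and $\kappa$ splits. It follows that $\mathbb P^1(A')\to\mathbb P^1(A)$ has a section.

This torsor is $SL_2(\mathbb C)$-equivariant, so the Reynolds operator produces an equivariant section. On the affine chart, that section is a polynomial map $\sigma:A\to A'$.

* It commutes with $a\mapsto\mu a$, so it is linear.
* It commutes with $a\mapsto a+1$, so $\sigma(1)=1$.
* It commutes with $a\mapsto a/(1-\mu a)$. Differentiating at $\mu=0$ gives $\sigma(a^2)=\sigma(a)^2$.

So $\sigma$ is a ring homomorphism splitting $A'\to A$. As above, this is impossible for $n\ge2$. ∎

## 6. Proof of Theorem D

We use three published results. Let $S,S'$ be the moduli spaces of rank $r$ and fixed determinant of degree $d$ on curves $C,C'$ of genus at least $3$.

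* **Minimal degree** [Su, Thm. 1]. Every rational curve through a general point of $S'$ has anticanonical degree at least $2r$.
* **Mori's bend-and-break** [De, Prop. 3.2]. Let $\gamma:\mathbb P^1\to S'$ be non-constant. If the space of maps agreeing with $\gamma$ at $0$ and $\infty$ has dimension at least $2$ at $\gamma$, then $\gamma_*\mathbb P^1$ is numerically equivalent to a non-integral effective cycle of rational curves passing through $\gamma(0)$.
* **Isomorphisms** [KP, Torelli and automorphism theorems]. Every isomorphism $S\to S'$ has the form $E\mapsto\sigma^*E\otimes\eta$ or $E\mapsto\sigma^*E^\vee\otimes\eta$, for an isomorphism $\sigma:C'\to C$ and a line bundle $\eta$.

By Lemma 3.4, an isomorphism $M_Y\cong M_{Y'}$ preserves determinant fibres. So it suffices to consider an isomorphism $\Psi:S_{Y,\xi}\to S_{Y',\xi'}$. Let $\pi,\pi'$ be the projections to $S,S'$, and put $\psi=\pi'\Psi$. We show that $\psi$ is constant on the fibres of $\pi$.

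**Degrees.** Affine bundles over smooth varieties do not change the Picard group, and $S,S'$ both have index $2$. So $\psi^*\omega_{S'}=\pi^*\omega_S^{\pm1}$. Evaluating on a Hecke curve shows that the sign is $+$. By (7), $\psi$ sends the Hecke curves of §3.4 to curves of anticanonical degree $2r$.

**Contracted directions.** Choose divisors $D_1,D_2,\dots$ on $Y$ restricting to distinct reduced points of $C$. Take $E\in S_{Y,\xi}$ very general. Then $\psi(E)$ is general in $S'$. By Lemma 3.3(a), for each $k$ we have $E=\ker q_1$ for some stable Hecke family with divisor $D_k$.

Fix any such family, and let $\mathfrak m$ be the maximal ideal of $A=\mathcal O_{D_k}$. For $u\in1+\mathfrak m$ define
$$\gamma_u:\mathbb P^1\to S',\qquad\gamma_u(\mu)=\psi j([1:\mu u]).$$
These curves have degree $2r$, agree at $0$ and $\infty$, and pass through $\psi(E)$. By the first two cited results, the space of maps with these two values has dimension at most $1$ at each $\gamma_u$.

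The $\mathbb G_m$-orbits of the $\gamma_u$ under reparametrization are one-dimensional, and their union is irreducible. So they all coincide. This single orbit is isomorphic to $\mathbb G_m$, and every morphism from the affine space $1+\mathfrak m$ to $\mathbb G_m$ is constant. Thus $\gamma_u=\gamma_1$ for all $u$.

It follows that $\psi j([1:\mu+a])$ is independent of $a\in\mathfrak m$ for $\mu\ne0$, and by continuity for $\mu=0$. Let $\mathfrak n$ be the nilradical of $Y$. By (6), $d\psi_E$ kills the class of $ah^{-1}\nu$ for every $a\in\mathfrak n_x$.

**These directions span.** By (5), every local basis of $E$ at $x$ defines a Hecke family through $E$. The family stays stable when our basis is changed by a general constant matrix. The corresponding conjugates of $\nu$ span $\mathfrak{sl}_r(\mathbb C)$. Hence $d\psi_E$ kills the classes of all principal parts in $\operatorname{ad}E\otimes(\mathfrak n(D_k)/\mathfrak n)$.

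For $m\gg0$ we have $H^1(\operatorname{ad}E\otimes\mathfrak n(D_1+\dots+D_m))=0$. So these classes span $H^1(\operatorname{ad}E\otimes\mathfrak n)=\ker d\pi_E$.

**Conclusion.** The map $d\psi$ vanishes on $\ker d\pi$ on a dense set, hence everywhere. The fibres of $\pi$ are smooth and connected, and $\pi$ has local sections, so $\psi$ factors through $\pi$. The same holds for $\Psi^{-1}$. Therefore $\Psi$ covers an isomorphism $S\to S'$.

This isomorphism has the form given by [KP]. Use $\sigma$ to regard $Y'$ as a thickening of $C$, and lift $\eta$ to $Y'$. Compose $\Psi$ with tensoring by $\eta^{-1}$ and, if necessary, with dualization. We obtain an isomorphism $S_{Y,\xi}\to S_{Y',\xi''}$ over $M_C$. Corollary 4.2 gives $Y\cong Y'$. ∎

## 7. Proof of Theorem E

Put $\Lambda=H^1(X,\mathbb Z)$, $G=\operatorname{Pic}^0Y$ and $G'=\operatorname{Pic}^0Y'$, with restriction map $\rho:G'\to G$. By GAGA and the exponential sequence, $G=H^1(\mathcal O_Y)/\Lambda$ analytically, and similarly for $G'$.

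The map $G'\to\operatorname{Pic}^0X$ is onto, because $H^1(X,\mathbb C)\to H^1(\mathcal O_X)$ is onto. Its kernel is the vector group $U'=H^1(1+\mathfrak n')\cong H^1(\mathfrak n')$, where $\mathfrak n'$ is the nilradical of $Y'$. Put $U=\ker\rho\subset U'$.

Let $G^\natural$ be the universal vector extension of $\operatorname{Pic}^0X$. Analytically it is $H^1(X,\mathbb C)/\Lambda$ [MM], and all its regular functions are constant [Br, §2]. By universality there is an algebraic homomorphism $\alpha:G^\natural\to G'$ over $\operatorname{Pic}^0X$. It is the identity on $\Lambda$, so its differential is the natural map $H^1(X,\mathbb C)\to H^1(\mathcal O_{Y'})$. Hence
$$\ker d\alpha=V(Y'),\qquad\ker d(\rho\alpha)=V(Y).$$

If $s$ is a section, then $s\rho\alpha-\alpha:G^\natural\to U$ is constant. So $V(Y)\subset V(Y')$. The reverse inclusion always holds.

Conversely, suppose $V(Y)=V(Y')$, and put $B=\alpha(G^\natural)$. Then $B\cap U$ is finite, hence zero. Choose a linear complement $U_1$ of $U$ in $U'$ containing $B\cap U'$. The subgroup $B+U_1$ is a complement of $U$ in $G'$, and gives a section. ∎

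*Example.* Let $X_2$ be a primitive double scheme with class $\sigma\in H^1(T_X\otimes L)$. We have $V(X)=H^0(\Omega_X^1)$. Lifting local primitives of a 1-form by local retractions shows that its image in $H^1(L)\subset H^1(\mathcal O_{X_2})$ is, up to sign, its contraction with $\sigma$. So $\operatorname{Pic}^0X_2\to\operatorname{Pic}^0X$ is a vector bundle exactly when $\sigma$ kills $H^0(\Omega^1_X)$.

For a curve of genus at least $2$ and $L=\mathcal O(-x)$, the multiplication map
$$H^0(\omega)\otimes H^0(\omega(x))\to H^0(\omega^2(x))$$
lands in the proper subspace $H^0(\omega^2)$. By Serre duality, some $\sigma\ne0$ satisfies the criterion. The assumption $r\ge2$ in Theorems B and C is therefore necessary.
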